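\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Rescaling linear systems on $K3$ surfaces]
{Rescaling linear systems through fat points on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear systems, fat points, $K3$ surfaces, interpolation.}
\subjclass{14C20, 14J28.}

\begin{abstract}
De Volder and Laface proved that, on a generic $K3$ surface, homogeneous
linear systems through $4^u9^w$ general fat points are non-special as soon as
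the systems with one fat point are. We give a short self-contained proof, which
uses only a rescaling of local coordinates and polynomials in one variable. It
works for every square number of points and every linear system on a smooth
surface. We also recover their theorem on quartic surfaces in $\p^3$.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\C$.

Let $S$ be a generic $K3$ surface, meaning that $\Pic S$ is generated by an
ample class $H$, and put $\gamma=H^2$. Write $\cl^\gamma(d,m^n)$ for the system
of curves in $|dH|$ with multiplicity at least $m$ at each of $n$ general
points. It is called \emph{non-special} if it is empty or if its $nm(m+1)/2$
defining conditions are independent.

The main theorem of De Volder and Laface \cite[Theorem~4.1]{DL} says that if
$\cl^\gamma(d,\mu)$ is non-special for every $\mu$, then so is
$\cl^\gamma(d,m^n)$ for every $m$ and every $n=4^u9^w$. Their proof follows the
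planar argument of Buckley and Zompatori \cite{BZ}. It degenerates $S$ to a
reducible surface and computes the limit system case by case. It also imports
two results: a transversality theorem for systems restricted to several lines,
and the non-speciality of homogeneous plane systems through four and nine
points. For $d=1$ and $S$ very general, Zahariuc \cite{Z} has since proved
non-speciality unconditionally. In the plane, non-speciality for any square
number of points is a theorem of \'Evain \cite{E}, obtained by the differential
Horace method; other proofs are in \cite{CM2,R}.

The proof below uses none of these results. It rests on one inequality, which
compares a group of fat points with a single fat point, provided the group is
non-special in the plane. The inequality holds in the presence of further base
points, and this allows it to prove its own planar hypothesis by induction.
There is no reducible surface, and no separation into cases according to the
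sign of the virtual dimension.

Several ingredients come from earlier work. The two multiplicities $k,k+1$ in
the inequality are those of \cite[Theorem~2]{BZ}. Our rescaling is a one-step
form of the collision to a monomial scheme in \cite[\S4]{E}, where one also
finds the induction $(s+1)^2=s^2+(s+1)+s$. Lemma~\ref{wronskian} is the
classical fact behind the transversality lemma of Hirschowitz and
Ciliberto--Miranda \cite{CM1}, and the systems of Lemma~\ref{odd} are among the
quasi-homogeneous systems studied in \cite{CM1}. The extension of the theorem
to all squares could also be assembled from \'Evain's theorem and that
transversality lemma; the contribution here is the short direct proof.

Section~\ref{rescale} proves the inequality, and Section~\ref{apply} deduces
the main theorem. Section~\ref{quartic}, which is not needed for the main
theorem, treats quartic surfaces.

\section{Preliminaries}

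Let $X$ be a smooth irreducible algebraic surface, not necessarily projective,
and let $V$ be a finite-dimensional space of sections of a line bundle on $X$.
All dimensions are dimensions of vector spaces. Put $\tau(m)=m(m+1)/2$.

For distinct points $Q_1,\dots,Q_n$, the fat point scheme $Z=\sum m_iQ_i$ has
degree $\sum\tau(m_i)$. Let $V(-Z)$ be the space of sections in $V$ vanishing
on $Z$. Its dimension is upper semicontinuous in $(Q_1,\dots,Q_n)$, so it takes
its minimum on a dense Zariski open set. We call this minimum
$h_V(m_1,\dots,m_n)$. Thus any particular configuration bounds $h_V$ from
above, while
\[
h_V(m_1,\dots,m_n)\ \ge\ \max\Big\{0,\ \dim V-\sum\tau(m_i)\Big\}.
\]
When equality holds we say that $V(m_1,\dots,m_n)$ is \emph{non-special}.
Repeated multiplicities are written as exponents. For $V=H^0(S,\co_S(dH))$ this
is the notion of the introduction.

We denote by $P_d=H^0(\p^2,\co(d))$ the space of polynomials of degree at most
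$d$ on $\C^2$. It has dimension $\tau(d+1)$, and $P_{-1}=0$. For a power series
$f$ in two variables, $[f]_k$ is its homogeneous part of degree $k$.

\begin{lemma}\label{wronskian}
Let $A$ be a space of binary forms of degree $k$. For all but finitely many
linear forms $\ell$ up to scalars, and for all $j\ge0$,
\[
\dim\{F\in A:\ \ell^j \text{ divides } F\}=\max\{0,\ \dim A-j\}.
\]
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_a$ be a basis of $A$. The polynomials $F_i(1,y)$ are linearly
independent, so their Wronskian is not identically zero. If it is non-zero at
$y=c$, the first $a$ Taylor coefficients of $F(1,y)$ at $c$ are linear
coordinates on $A$. This gives the formula for $\ell=y-cx$.
\end{proof}

\section{Rescaling a group of fat points}\label{rescale}

In the next statement $\ba$ is any list of multiplicities, possibly empty.

\begin{prop}\label{key}
Write $n\tau(m)=\tau(k)+r$ with $k\ge0$ and $0\le r\le k+1$. Suppose that
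$P_{k-1}(m^n)$ and $P_k(m^n)$ are non-special. Then, for all $X$, $V$ and
$\ba$,
\begin{equation}\label{ineq}
h_V(\ba,m^n)\ \le\ \max\{\,h_V(\ba,k)-r,\ h_V(\ba,k+1)\,\}.
\end{equation}
In particular, if $V(\ba,k)$ and $V(\ba,k+1)$ are non-special, then so is
$V(\ba,m^n)$.
\end{prop}

The idea is that, as the $n$ points shrink to one point, interpolation tends to
truncation of the Taylor series.

\begin{proof}
Choose a scheme $Y\subset X$ with multiplicities $\ba$ and a further point $O$,
all in general position, and put $U=V(-Y)$. Take a holomorphic chart centred at
$O$ and disjoint from $Y$, and trivialize the line bundle on it. Then $U$
becomes a space of holomorphic functions near the origin of $\C^2$. Separately,
let $Z\subset\C^2$ consist of $n$ general points of multiplicity $m$. By
hypothesis, $P_{k-1}(-Z)=0$ and $\dim P_k(-Z)=k+1-r$. Hence the spaces of
binary forms
\[
A=\{[f]_k: f\in P_k(-Z)\},\qquad B=\{[f]_k: f\in U(-kO)\}
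\]
have dimensions $k+1-r$ and $h_V(\ba,k)-h_V(\ba,k+1)$. Choose linear
coordinates $x,y$ such that Lemma~\ref{wronskian} holds for $A$ with $\ell=x$
and for $B$ with $\ell=y$. Set
\[
M=P_{k-1}\oplus\langle\, x^{k-i}y^i:\ 0\le i<r\,\rangle ,
\]
so that $\dim M=\deg Z$.

\smallskip
\emph{Interpolation.} If $f\in M$ vanishes on $Z$, then $[f]_k$ lies in $A$ and
is divisible by $x^{k+1-r}$. So $[f]_k=0$, and $f\in P_{k-1}(-Z)=0$. Since
$\dim M=\deg Z$, every function $f$ holomorphic near $Z$ therefore agrees on
the scheme $Z$ with a unique $\pi f\in M$.

\smallskip
\emph{Truncation.} For $f\in U$, let $\theta f$ be the sum of those terms of
its Taylor series which lie in $M$. Then $\theta f=0$ if and only if
$f\in U(-kO)$ and $y^r$ divides $[f]_k$. So the kernel of $\theta\colon U\to M$
has dimension
\[
h_V(\ba,k+1)+\max\{0,\ \dim B-r\},
\]
which is the right-hand side of \eqref{ineq}.

\smallskip
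\emph{The limit.} Give $x$ weight $k+1$ and $y$ weight $k+2$. Monomials of
degree less than $k$ have weight less than $k(k+1)$, the monomial $x^{k-i}y^i$
has weight $k(k+1)+i$, and monomials of degree greater than $k$ have weight at
least $(k+1)^2$. Thus the monomials in $M$ are exactly those of weight less
than $\omega=k(k+1)+r$.

Let $g_t(x,y)=(t^{k+1}x,\,t^{k+2}y)$. For small $t\ne0$, the scheme $g_tZ$
consists of $n$ points of multiplicity $m$ inside the chart. The linear map
\[
\pi_t f=\big(\pi(f\circ g_t)\big)\circ g_t^{-1}
\]
sends $U$ to $M$ with kernel $U(-g_tZ)$. The same formula gives the identity on
$M$, so
\[
\pi_tf-\theta f=\pi_t(f-\theta f).
\]
All terms of $f-\theta f$ have weight at least $\omega$. Hence
$(f-\theta f)\circ g_t$ is $t^\omega$ times a function of $(t,x,y)$ holomorphic
near $\{0\}\times Z$, and its image under $\pi$ is $O(t^\omega)$. Composing
with $g_t^{-1}$ divides each monomial of $M$ by a power of $t$ with exponent at
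most $\omega-1$. Therefore $\pi_t\to\theta$ on $U$ as $t\to0$. A non-zero minor
stays non-zero under a small perturbation, so for small $t\neq0$
\[
h_V(\ba,m^n)\le\dim U(-g_tZ)=\dim\ker\pi_t\le\dim\ker\theta .
\]
This is \eqref{ineq}.

Finally, put $\chi=\dim V-\deg Y-n\tau(m)$. If $V(\ba,k)$ and $V(\ba,k+1)$ are
non-special, the two terms on the right of \eqref{ineq} are $\max\{-r,\chi\}$
and $\max\{0,\chi-(k+1-r)\}$. Neither exceeds $\max\{0,\chi\}$.
\end{proof}

\section{Applying the rescaling to homogeneous linear systems}\label{apply}

We can now prove the theorem of De Volder and Laface in the following form.

\begin{theor}\label{main}
If $V(\mu)$ is non-special for every $\mu$, then $V(m^{s^2})$ is non-special
for all $m,s\ge1$.

In particular, on a generic $K3$ surface, the non-speciality of
$\cl^\gamma(d,\mu)$ for every $\mu$ implies that of $\cl^\gamma(d,m^n)$ for
every $m$ and every $n=4^u9^w=(2^u3^w)^2$.
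\end{theor}

One lemma is needed, to pass from a square to the next one.

\begin{lemma}\label{odd}
Let $m,s\ge1$ and $sm\le\mu\le s(m+1)$. Then $P_d(m^{2s+1},\mu)$ is non-special
for every $d$.
\end{lemma}

\begin{proof}
Since $P_d\subset P_{d+1}$, it suffices to show that the system is empty for
$d=\mu+m-1$ and that its conditions are independent for $d=\mu+m$. So let
$d=\mu+e$ with $e\in\{m-1,m\}$.

Place the $\mu$-fold point at the point at infinity of the $y$-axis. It cuts
out in $P_d$ the subspace
\[
U=\Big\{\sum_{i=0}^e f_i(x)\,y^i:\ \deg f_i\le d-i\Big\},
\]
of codimension $\tau(\mu)$. Regard $U$ as a space of sections of the pull-back
of $\co_{\p^1}(e)$ to $\C\times\p^1$. This does not change $h_U$, because
general points lie in $\C^2$.

Now place $s+1$ of the $m$-fold points on $y=0$ and the other $s$ on
$y=\infty$, all with different $x$-coordinates. Multiplicity at least $m$ at
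$(a,0)$ means that $(x-a)^{m-i}$ divides $f_i$ for each $i$. At $(a,\infty)$
the section reads $\sum f_i(x)(1/y)^{e-i}$, so the condition is that
$(x-a)^{m-e+i}$ divides $f_i$. Altogether, each $f_i$ must be divisible by a
given polynomial of degree
\[
c_i=(s+1)(m-i)+s(m-e+i).
\]
If $e=m-1$, then $c_i=s(m+1)+m-i>d-i$, so all $f_i$ vanish. If $e=m$, then
$c_i=sm+m-i\le d-i$, so the number of independent conditions imposed on $U$ is
$\sum_{i=0}^m c_i=(2s+1)\tau(m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key} with $\ba$ empty, it is enough to show that
$P_d(m^{s^2})$ is non-special for every $d$. This is clear for $s=1$. Assume it
for some $s$. Since $s^2\tau(m)=sm(sm+s)/2$ lies between $\tau(sm)$ and
$\tau(sm+s)$, we can write
\[
s^2\tau(m)=\tau(k)+r,\qquad sm\le k<s(m+1),\quad 0\le r\le k+1 .
\]
By Lemma~\ref{odd}, the systems $P_d(m^{2s+1},k)$ and $P_d(m^{2s+1},k+1)$ are
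non-special. The induction hypothesis lets us apply Proposition~\ref{key} with
$n=s^2$, $V=P_d$ and $\ba=(m^{2s+1})$. It shows that $P_d(m^{(s+1)^2})$ is
non-special.
\end{proof}

\begin{rem}\label{always}
The proof shows that the planar hypothesis of Proposition~\ref{key} holds for
every square $n$. So for such $n$ the inequality \eqref{ineq} is unconditional,
and Theorem~\ref{main} needs only the two values $\mu=k,k+1$.
\end{rem}

\section{Homogeneous linear systems on general quartic surfaces}\label{quartic}

On a quartic surface the hypothesis of Theorem~\ref{main} fails for $\mu=2d$
when $d\ge2$, but \eqref{ineq} still applies.

\begin{theor}\label{four}
Fix $d\ge1$, and let $S\subset\p^3$ be a general quartic surface.
\begin{enumerate}
\item The system $\cl^4(d,\mu)$ is special exactly when $\mu=2d$ and $d\ge2$.
Its only member is then $dC$, where $C$ is the tangent plane section at the
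base point.
\item Let $m,s\ge1$, and let $v=2d^2+1-s^2\tau(m)$ be the virtual projective
dimension. Then $\cl^4(d,m^{s^2})$ is non-special if $v\ge0$, or if $s$ is
even, or if $3\mid s$ and $2d\not\equiv1\pmod 3$.
\end{enumerate}
\end{theor}

\begin{rem}
A very general quartic has Picard number one and satisfies the theorem for all
$d$ at once. If $3\mid s$, then $v\equiv2d^2+1\not\equiv-1\pmod3$, so $v=-1$
does not occur. Hence the theorem covers all cases of \cite[Theorem~5.1]{DL}.
For part (1) we follow the restriction argument of
\cite[Proposition~5.3]{DL}, on a surface constructed to have the non-torsion
property which that argument needs.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{four}]
Put $V_j=H^0(S,\co_S(j))$ and $h=h_{V_d}$. We have $\dim V_d=2d^2+2$.

\smallskip
(1) It suffices to prove
\begin{equation}\label{three}
h(2d-1)\le d+2,\qquad h(2d)\le1,\qquad h(2d+1)=0 .
\end{equation}
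Indeed, $d+2=\dim V_d-\tau(2d-1)$, so the conditions are then independent for
all $\mu\le2d-1$. Also $dC$ shows that $h(2d)=1$, whereas the expected value is
$\max\{0,2-d\}$.

The pairs formed by a quartic surface and a smooth point on it make up an
irreducible family. By semicontinuity it is enough to check \eqref{three} for
one such pair, and the surface may be singular elsewhere. Take a smooth curve
$\Gamma$ of genus $2$, and a sum $E$ of two distinct points such that
$\eta=K_\Gamma-E$ is not torsion. This is possible because the classes
$K_\Gamma-E$ fill a dense open subset of $\Pic^0\Gamma$. The system
$|K_\Gamma+E|$ maps $\Gamma$ birationally onto a plane quartic
$F(x_0,x_1,x_2)=0$, sending $E$ to a node $O$, which we place at $[1:0:0]$. The
surface $x_0^3x_3=F$ is smooth at $O$. On it, $x_3$ cuts out this curve and
vanishes to order exactly $2$ at $O$. So for $j\ge1$ and $\mu\ge2$ there is an
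exact sequence
\[
0\to V_{j-1}(-(\mu-2)O)\xrightarrow{\ x_3\ }V_j(-\mu O)\to
H^0\big(\Gamma,\ j\eta+(2j-\mu)E\big).
\]
The last space is zero for $\mu=2j$ and $\mu=2j+1$. For $\mu=2j-1$ and $j\ge2$
it is $H^0(K_\Gamma+(j-1)\eta)$, which has dimension $1$ by Riemann--Roch.
Starting from $\dim V_1(-O)=3$, $\dim V_0=1$ and $V_0(-O)=0$, we get
\eqref{three} by induction on $j$.

\smallskip
(2) Write $s^2\tau(m)=\tau(k)+r$ with $1\le r\le k+1$, and use
Remark~\ref{always}. If $k\notin\{2d-1,2d\}$, the system is non-special by
(1). If $k=2d$, it is empty by \eqref{ineq} and \eqref{three}. If $k=2d-1$,
these give $h(m^{s^2})\le\max\{v+1,1\}$. So the system can be special only if
$k=2d-1$ and $v<0$. This settles the case $v\ge0$.

Next, $4\tau(\mu)=\tau(2\mu)+\mu$ and $9\tau(\mu)=\tau(3\mu)+3\mu$. By the
criterion just obtained, $V_d(\mu^c)$ is non-special for every $\mu$ if $c=4$,
or if $c=9$ and $2d\not\equiv1\pmod3$.

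In the remaining cases $s^2=cb$, with such a $c$ and with $b$ a square. This
time write $b\tau(m)=\tau(k)+r$ with $0\le r\le k+1$, and put
$\varphi(j)=h(k^{c-j},(k+1)^j)$. Applying \eqref{ineq} to each of $c$ groups of
$b$ points in turn gives
\[
h(m^{cb})\le\max_{0\le j\le c}\{\varphi(j)-(c-j)r\}.
\]
The function $\varphi$ is convex. Indeed, at $c$ general points, raising the
multiplicity at one or the other of two $k$-fold points gives two subspaces of
dimension $\varphi(j+1)$ in a space of dimension $\varphi(j)$. Their
intersection has dimension $\varphi(j+2)$, which is therefore at least
$2\varphi(j+1)-\varphi(j)$. So the maximum is attained at $j=0$ or $j=c$. Since
$V_d(k^c)$ and $V_d((k+1)^c)$ are non-special, we conclude that
\[
h(m^{cb})\le\max\{h(k^c)-cr,\ h((k+1)^c)\}\le\max\{0,\ v+1\}. \qedhere
\]
\end{proof}

\end{document}
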